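\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\nind}{\smallskip\noindent}

\title{\bf Isolated singularities of the Chipot-Weissler equation:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We give a short proof of the classification, due to Bidaut-V\'eron and V\'eron, of the isolated singularities of nonnegative solutions of $-\Delta u=u^p-m|\nabla u|^q$ in the whole range $1<p<\frac{N+2}{N-2}$, $1<q<\frac{2p}{p+1}$. Only linear elliptic theory is assumed. The main tool is a first order equation for the logarithmic derivative of the spherical average. We also give short proofs of their results on gradient bounds and isolated singularities when $q>p$, and of their estimates on supersolutions.}

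\tableofcontents

\section{Introduction}

This article is concerned with the behaviour near $0$ of the nonnegative solutions of
\begin{equation}\label{E}
-\Delta u+m|\nabla u|^q=u^p
\end{equation}
in a punctured ball $B_{r_0}\setminus\{0\}$ of $\R^N$. The equation goes back to Chipot and Weissler \cite{CW}. Its radial ground states were studied in \cite{SZ}, its supersolutions in exterior domains in \cite{AGQ}, and its local theory was developed by Bidaut-V\'eron and V\'eron in \cite{BV}. Our purpose is to simplify the proof of their classification of isolated singularities \cite[Theorem 1.9]{BV}, which we regard as the main theorem of that paper.

We use the exponents
\[
\alpha=\frac2{p-1},\qquad \beta=\frac{2-q}{q-1},\qquad \gamma=\frac q{p-q}\quad(q\neq p).
\]
The first one is the scaling exponent of the {\it Lane-Emden equation} $-\Delta u=u^p$, and the second one is that of the equation $\Delta u=m|\nabla u|^q$. There holds $\alpha<\beta$ if and only if $q<\frac{2p}{p+1}$. We set $\Phi(x)=|x|^{2-N}$ if $N\geq3$ and $\Phi(x)=-\ln|x|$ if $N=2$, and we define $c_N$ by $-\Delta\Phi=c_N\delta_0$. When $N=2$, the numbers $\frac N{N-2}$ and $\frac{N+2}{N-2}$ stand for $\infty$.

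Solutions and supersolutions are of class $C^2$. We say that a solution $u$ in $B_{r_0}\setminus\{0\}$ is {\it regular} if it extends as a $C^2$ solution in $B_{r_0}$. We say that it has a {\it weak singularity} if $u^p,|\nabla u|^q\in L^1_{loc}(B_{r_0})$ and, for some $k>0$,
\begin{equation}\label{weak}
\lim_{x\to0}\frac{u(x)}{\Phi(x)}=k\quad\text{and}\quad -\Delta u+m|\nabla u|^q-u^p=c_Nk\delta_0\ \text{ in }\mathcal D'(B_{r_0}).
\end{equation}

Two known results lie behind the classification. The first one is due to Caffarelli, Gidas and Spruck \cite{CGS} for the symmetry, and to Gidas and Spruck \cite{GS} for the non-existence. The second one is a case of an estimate of Pol\'a\v cik, Quittner and Souplet \cite{PQS}. We prove both in Section 2, so that no difficulty is left inside a citation.

\begin{thmA}
Let $N\geq2$, $1<p<\frac{N+2}{N-2}$ and $c\geq0$. Every positive solution of $-\Delta U=cU^p$ in $\R^N\setminus\{0\}$ is radial. If $c>0$, there is no positive solution in $\R^N$.
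\end{thmA}

\begin{thmB}
Let $N\geq2$, $1<p<\frac{N+2}{N-2}$, $1<q<\frac{2p}{p+1}$ and $m\in\R$. Every nonnegative solution of \eqref{E} in $B_{r_0}\setminus\{0\}$ satisfies $u(x)+|x||\nabla u(x)|\leq C|x|^{-\alpha}$ near $0$.
\end{thmB}

The main result is the following. For $m>0$ it is \cite[Theorem 1.9]{BV}. For $m=0$ it gathers the theorems of Lions \cite{Li1}, Aviles \cite{Av}, and Gidas and Spruck \cite{GS}, none of which is used here.

\begin{theorem}\label{main}
Let $N\geq2$, $1<p<\frac{N+2}{N-2}$, $1<q<\frac{2p}{p+1}$ and $m\in\R$. Let $u$ be a nonnegative solution of \eqref{E} in $B_{r_0}\setminus\{0\}$ which is not regular.

\nind 1- If $p<\frac N{N-2}$, then $u$ has a weak singularity.

\nind 2- If $N\geq3$ and $p=\frac N{N-2}$, then $\displaystyle\lim_{x\to0}|x|^{N-2}(-\ln|x|)^{\frac{N-2}2}u(x)=\Big(\frac{N-2}{\sqrt2}\Big)^{N-2}$.

\nind 3- If $N\geq3$ and $p>\frac N{N-2}$, then $\displaystyle\lim_{x\to0}|x|^\alpha u(x)=\omega_0:=\big(\alpha(N-2-\alpha)\big)^{\frac1{p-1}}$.
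\end{theorem}

The proof in \cite{BV} starts from Theorem B, an energy identity and the Gidas-Spruck rigidity theorem on the sphere. Most of the work concerns the case $|x|^\alpha u\to0$. For $p\neq\frac N{N-2}$ it uses the Chen-Matano-V\'eron lemma, a second energy argument, a semigroup representation of the nonradial part of $u$, several iterations on the decay exponent and the Brezis-Lions lemma. For $p=\frac N{N-2}$ it uses a logarithmic upper bound and quotes a convergence theorem.

We know of no other proof of Theorem \ref{main} when $m>0$. The closest recent work is that of Xu and Yang \cite{XY1} on a linear perturbation of the Lane-Emden equation. They quote Theorem A and replace the semigroup by barriers. At $p=\frac N{N-2}$ they need a logarithmic upper bound, the decay of the angular oscillation, further energy estimates and a logarithmic barrier.

We keep the first energy identity of \cite{BV} and replace what follows it by one scalar equation. Let $\bar u(r)$ be the spherical average of $u$, and set $t=-\ln r$ and $S=\frac d{dt}\ln\bar u$. When $|x|^\alpha u\to0$, Harnack's inequality shows that $S$ is bounded and that
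\[
S'=S(N-2-S)+o(1).
\]
Hence $S$ tends to $0$ or to $N-2$, and this gives the exact growth exponent of $u$ at once. When $p=\frac N{N-2}$, one integration of the same equation yields the logarithm together with its constant. No logarithmic bound and no decay rate for the nonradial part of $u$ are needed.

The reduction to the spherical average by asymptotic symmetry is the strategy of \cite{CGS}. The variable $S$ and the flux used in Section 3.2 are classical for radial solutions; see \cite{BG}, and \cite{XY2} for a recent use of the flux at the Serrin exponent. Theorem A is proved by moving spheres \cite{LZ,JLX}, with the maximum principle in sets of small measure \cite{BN} in integral form, as in \cite{Te}. We shorten that argument by observing that the measure of the set where the comparison fails is continuous in the radius. Theorem B is proved by the blow-up argument of \cite{PQS}.

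\medskip
The proof of Theorem \ref{main} is complete at the end of Section 3. The last two sections give short proofs of four other results of \cite{BV}. The first three concern the range $q>p$ and correspond to \cite[Theorems 1.3, 1.6 and 1.10]{BV}.

\begin{theorem}\label{grad}
Let $q>p>1$, $m>0$, and let $u$ be a nonnegative solution of \eqref{E} in $G$.

\nind 1- If $G=B_{r_0}\setminus\{0\}$, then $|\nabla u(x)|\leq C|x|^{-\frac1{q-1}}$ for $0<|x|\leq\frac{r_0}2$.

\nind 2- If $G=B_{r_0}^c$, then $|\nabla u(x)|\leq C|x|^{\frac p{q-p}}$ for $|x|\geq2r_0$.

\nind The constant depends only on $N,p,q,m,r_0$ and $\max_{|x|=\rho}u$, where $\rho=\frac{3r_0}4$ in case 1 and $\rho=\frac{3r_0}2$ in case 2.
\end{theorem}

\begin{theorem}\label{remov}
Let $N\geq2$, $m>0$, $1\leq p<q$ and $q\geq\frac N{N-1}$. Every nonnegative solution of \eqref{E} in $B_{r_0}\setminus\{0\}$ belongs to $(L^\infty_{loc}\cap W^{1,q}_{loc}\cap H^1_{loc})(B_{r_0})$ and is a weak solution in $B_{r_0}$.
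\end{theorem}

\begin{theorem}\label{ricc}
Let $N\geq2$, $m>0$ and $1<p<q<\frac N{N-1}$. A nonnegative solution of \eqref{E} in $B_{r_0}\setminus\{0\}$ is regular, or has a weak singularity, or satisfies\footnote{The numerator in $\xi_m$ is misprinted with the opposite sign in \cite{BV}, where $N\geq 3$.}
\[
\lim_{x\to0}|x|^\beta u(x)=\xi_m:=\frac1\beta\Big(\frac{N-(N-1)q}{m(q-1)}\Big)^{\frac1{q-1}}.
\]
\end{theorem}

Since $\gamma-\alpha$ has the sign of $q-\frac{2p}{p+1}$ when $q<p$, the last statement contains the five cases of \cite[Theorem 1.1]{BV}.\footnote{Case 1-(iii) is printed there with the exponent $\gamma$. The exponent which is proved and used there is $\alpha$.}

\begin{theorem}\label{super}
Let $N\geq1$, $p,q>1$ and $m>0$. Let $u$ be a positive supersolution of \eqref{E} in $B_{r_0}\setminus\{0\}$ (resp. in $B^c_{r_0}$), and let $\mu(r)=\min_{|x|=r}u$.

\nind 1- If $q<p$, then $\mu(r)\leq C(r^{-\alpha}+r^{-\gamma})$ for $0<r\leq\frac{r_0}2$ (resp. for $r\geq2r_0$).

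\nind 2- In the exterior case, if $q\geq p$ and $\mu$ is bounded, then $\mu(r)\leq Cr^{-\alpha}$ for $r\geq2r_0$.
\end{theorem}

In Theorems \ref{grad}, \ref{remov} and \ref{super}, a computation at one contact point replaces the bootstrap lemma or the Moser iteration of \cite{BV}. The remaining results of that paper (its Theorems 1.2, 1.4, 1.5, 1.7, 1.8 and the asymptotics at infinity) are neither used nor reproved here.

\section{Estimates on solutions}

\subsection{Some linear tools}

The letter $C$ denotes positive constants, which may depend on $u$ unless we say otherwise. Besides the strong maximum principle, Sobolev's embeddings and the interior $W^{2,s}$ and Schauder theory, we use three textbook facts.

\nind (L1) {\it If $w>0$ solves $-\Delta w+\mathbf b\cdot\nabla w=Vw$ in a domain $D$ where $|\mathbf b|+|V|\leq K$, and $D'\subset D$ is a compact annulus, then $\|w\|_{C^{1,1/2}(D')}\leq C(D,D',K)\min_{D'}w$.} This is Harnack's inequality combined with the $W^{2,s}$ estimate \cite[Corollary 8.21, Theorem 9.11]{GT}.

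\nind (L2) {\it If $D$ is open and bounded and $w\in H^1_0(D)$, then $\int w^2\leq C(N)|D|^{\frac2N}\int|\nabla w|^2$} \cite[(7.44)]{GT}.

\nind (L3) {\it A harmonic function in $B_\rho\setminus\{0\}$ which is positive, or which is $o(|x|^{1-N})$ at $0$, has the form $k\Phi+h$ with $k\in\R$ and $h$ harmonic in $B_\rho$.} This follows from B\^ocher's theorem in the first case and from the Laurent expansion in the second \cite[Chapters 3 and 10]{ABR}.

\smallskip
We also use the cut-off functions $\eta_n$ which are equal to $0$ in $B_{1/n^2}$, to $1$ outside $B_{1/n}$ and to $\ln(n^2|x|)/\ln n$ in between. For $N\geq2$ they satisfy
\begin{equation}\label{cut}
\lim_{n\to\infty}\|\nabla\eta_n\|_{L^s}=0\qquad\text{if }1\leq s\leq N.
\end{equation}

A solution of \eqref{E} solves the linear equation of (L1) with
\begin{equation}\label{lin}
\mathbf b=m|\nabla u|^{q-2}\nabla u,\qquad V=u^{p-1}.
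\end{equation}
By the strong maximum principle, a nonnegative solution in a domain is positive or identically zero. From now on we assume that $u>0$.

\subsection{Symmetry for the limit equation. Proof of Theorem A}

If $c=0$, then $U=k\Phi+h$ by (L3), with $k\geq0$ and $h$ harmonic in $\R^N$. Since $h\geq-k\Phi$, the function $h$ is bounded from below, hence constant.

Let $c>0$ and fix $a\neq0$. For $0<\lambda<|a|$ we set
\[
x^\lambda=a+\frac{\lambda^2(x-a)}{|x-a|^2},\qquad U_\lambda(x)=\Big(\frac\lambda{|x-a|}\Big)^{N-2}U(x^\lambda).
\]
Because $p<\frac{N+2}{N-2}$, in $D_\lambda=B_\lambda(a)\setminus\{a,0^\lambda\}$ we have
\begin{equation}\label{kelvin}
-\Delta U_\lambda=c\Big(\frac\lambda{|x-a|}\Big)^{N+2-(N-2)p}U_\lambda^p>cU_\lambda^p.
\end{equation}
We show that the open set $\Sigma_\lambda=\{x\in D_\lambda:U(x)>U_\lambda(x)\}$ is empty.

\nind{\it Step 1: the measure $|\Sigma_\lambda|$ is continuous in $\lambda$.} By \eqref{kelvin}, $\Delta(U-U_\lambda)>0$ on the set $\{x\in D_\lambda:U=U_\lambda\}$. The second derivatives of a $C^2$ function vanish almost everywhere on each of its level sets, so this set has measure zero. Hence $\mathbf 1_{\Sigma_{\lambda'}}\to\mathbf 1_{\Sigma_\lambda}$ almost everywhere when $\lambda'\to\lambda$, and dominated convergence applies.

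\nind{\it Step 2: it takes no small positive value.} Let $\lambda\leq\Lambda<|a|$ and $K=cp\max_{\overline B_\Lambda(a)}U^{p-1}$. The function $w=(U-U_\lambda)_+$ is bounded in $D_\lambda$, vanishes on $\partial B_\lambda(a)$ and satisfies $-\Delta w\leq Kw$ in $\Sigma_\lambda$. Put $\zeta_n(x)=\eta_n(x-a)\eta_n(x-0^\lambda)$, so that $\zeta_nw\in H^1_0(\Sigma_\lambda)$. The test function $\zeta_n^2w$ gives
\[
\int_{\Sigma_\lambda}|\nabla(\zeta_nw)|^2\leq K\int_{\Sigma_\lambda}\zeta_n^2w^2+\int_{\Sigma_\lambda}w^2|\nabla\zeta_n|^2.
\]
By (L2) and \eqref{cut} we obtain in the limit $\int w^2\leq C(N)K|\Sigma_\lambda|^{\frac2N}\int w^2$. Thus either $\Sigma_\lambda$ is empty or $|\Sigma_\lambda|\geq(C(N)K)^{-\frac N2}$.

\nind{\it Step 3: conclusion.} Since $|\Sigma_\lambda|\leq|B_\lambda|\to0$ as $\lambda\to0$, Steps 1 and 2 show that $U\leq U_\lambda$ in $D_\lambda$ for all $\lambda<|a|$. Take $a=(\lambda+\lambda^{-1})e$ with $|e|=1$ and let $\lambda\to\infty$. We get
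\[
U(x)\leq U(x-2(x\cdot e)e)\qquad\text{whenever }x\cdot e>0.
\]
If $|x|=|y|$ and $x\neq y$, the choice $e=\frac{x-y}{|x-y|}$ gives $U(x)\leq U(y)$. Hence $U$ is radial. A positive solution in $\R^N$ would be radial about every point, thus constant, which is impossible for $c>0$.\qed

\subsection{Upper estimate. Proof of Theorem B}

Set $M=u^{\frac1\alpha}+|\nabla u|^{\frac1{\alpha+1}}$ and suppose that $|y_n|M(y_n)\to\infty$ for some sequence $y_n\to0$. Let $d_n(x)=\frac12|y_n|-|x-y_n|$, let $x_n$ maximize $d_nM$ on the ball $\{d_n\geq0\}$, and put $\ell_n=1/M(x_n)$. Then
\[
R_n:=\frac{d_n(x_n)}{2\ell_n}\geq\frac14|y_n|M(y_n)\to\infty,\qquad \ell_n\to0,
\]
and $M\leq2M(x_n)$ in $B_{\ell_nR_n}(x_n)$, since $d_n\geq\frac12d_n(x_n)$ there. The functions $u_n(x)=\ell_n^\alpha u(x_n+\ell_nx)$ are therefore bounded in $C^1(B_{R_n})$, and they satisfy
\[
-\Delta u_n=u_n^p-m\ell_n^\delta|\nabla u_n|^q,\qquad u_n(0)^{\frac1\alpha}+|\nabla u_n(0)|^{\frac1{\alpha+1}}=1,
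\]
where
\begin{equation}\label{delta}
\delta=\alpha+2-(\alpha+1)q=(q-1)(\beta-\alpha)>0.
\end{equation}
A subsequence converges in $C^1_{loc}(\R^N)$ to a nonnegative solution of $-\Delta U=U^p$. This solution is nontrivial, hence positive, which contradicts Theorem A.\qed

\section{Asymptotics of solutions}

\subsection{The equation of the spherical average}

In this subsection $N\geq2$, $p>1$, $1<q<2$, and $u$ is a positive solution of \eqref{E} in $B_{r_0}\setminus\{0\}$ such that
\begin{equation}\label{H}
u(x)+|x||\nabla u(x)|\leq C|x|^{-\nu}\ \text{ near }0,\qquad\text{where }\nu=\min\{\alpha,\beta\}>0.
\end{equation}
We write $r=|x|$ and $t=-\ln r$. A prime denotes $\frac d{dt}$, the bracket $\av{\cdot}$ is the mean value on $S^{N-1}$, and $\bar u(r)=\av{u(r\,\cdot)}$. The normalized functions $\hat u_r(y)=u(ry)/\bar u(r)$ satisfy $\av{\hat u_r}=1$ and
\begin{equation}\label{scaled}
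-\Delta\hat u_r+mY|\nabla\hat u_r|^q=X\hat u_r^p,\qquad X=(r^\alpha\bar u)^{p-1},\quad Y=(r^\beta\bar u)^{q-1}.
\end{equation}
By \eqref{H}, the quantities $X$ and $Y$ are bounded as $r\to 0$, and the coefficients \eqref{lin} satisfy $|x||\mathbf b|+|x|^2V\leq C$. It follows from (L1) that on each compact annulus centered at $0$, for small $r$, the functions $\hat u_r$ are bounded in $C^{1,1/2}$ and bounded away from $0$. In particular
\begin{equation}\label{harn}
u(x)+r|\nabla u(x)|\leq C\bar u(r),
\end{equation}
so that $S=\bar u'/\bar u$ is bounded. Since $r^2\Delta\bar u=\bar u''-(N-2)\bar u'$, the mean value of \eqref{scaled} on $S^{N-1}$ reads
\begin{equation}\label{S}
S'=S(N-2-S)-X\av{\hat u_r^p}+mY\av{|\nabla\hat u_r|^q}.
\end{equation}

Every sequence $r_n\to0$ has a subsequence along which $X$ and $Y$ converge and $\hat u_{r_n}$ converges in $C^1_{loc}(\R^N\setminus\{0\})$. We call such a limit a {\it blow-up limit}. It is a positive solution of \eqref{scaled} in $\R^N\setminus\{0\}$, with $X$ and $Y$ replaced by their limits. The radial derivative of $\hat u_r$ has mean value $-S$ on $S^{N-1}$. Therefore, {\it if all the blow-up limits are radial}, then as $r\to0$
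\begin{equation}\label{sym}
\hat u_r=1+o(1)\quad\text{and}\quad|\nabla\hat u_r|=|S|+o(1)\qquad\text{uniformly on }S^{N-1}.
\end{equation}

\begin{lemma}\label{ode}
Let $g\in C(\R)$ have finitely many zeros. If $y$ is a bounded $C^1$ function such that $y'=g(y)+o(1)$ as $t\to\infty$, then $y$ converges to a zero of $g$.
\end{lemma}

\begin{proof}
If $g(s)\neq0$, then for large $t$ the function $y$ can cross the level $s$ in one direction only. No such $s$ can lie strictly between $\liminf y$ and $\limsup y$, so $y$ has a limit $\ell$. Then $y'\to g(\ell)$, which forces $g(\ell)=0$.
\end{proof}

\begin{lemma}\label{small}
Assume \eqref{H} and $r^\nu\bar u(r)\to0$ as $r\to0$. Then

\nind (i) either $u$ is regular,

\noindent (ii) or $N-2<\nu$ and $u$ has a weak singularity,

\noindent (iii) or $N-2=\nu$ and $S\to N-2$.
\end{lemma}

\begin{proof}
Here $X,Y\to0$. By \eqref{S} and Lemma \ref{ode}, $S$ tends to some $\ell\in\{0,N-2\}$, and therefore
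\begin{equation}\label{growth}
\bar u(r)=r^{-\ell+o(1)}.
\end{equation}
In particular $\ell\leq\nu$. If $\ell=\nu$ we are in case (iii), because $\nu>0$.

Let $\ell<\nu$. Then $X+Y$ is bounded by a positive power of $r$. By \eqref{harn} and \eqref{growth} there exists $\epsilon\in(0,1)$ such that, in some punctured ball $B_\rho\setminus\{0\}$,
\begin{equation}\label{f}
u^p+|\nabla u|^q\leq Cr^{-2}(X+Y)\bar u\leq Cr^{\epsilon-\ell-2}.
\end{equation}
The right-hand side is integrable in $B_\rho$. Let $f=u^p-m|\nabla u|^q$ and $w=c_N^{-1}\Phi*(f\mathbf 1_{B_\rho})$. By \eqref{f}, $w$ is bounded in $B_\rho$ if $\ell=0$, and $w=O(r^{\epsilon-\ell})$ if $\ell=N-2\geq1$. In both cases $w=o(\Phi)$ at $0$. The function $u-w$ is harmonic in $B_\rho\setminus\{0\}$ and is $o(r^{1-N})$, so (L3) gives
\[
u=k\Phi+w+h,\qquad h\text{ harmonic in }B_\rho.
\]
Thus \eqref{weak} holds with some $k\geq0$. If $k>0$, then $\ell=N-2$ by \eqref{growth}, and we are in case (ii).

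If $k=0$, then $u=O(1+r^{\epsilon-\ell})$, and \eqref{growth} forces $\ell=0$. So $u$ is bounded near $0$ and $-\Delta u=f$ in $\mathcal D'(B_\rho)$, with $f\in L^s$ for some $s>\frac N2$. For any such $s$,
\[
f\in L^s_{loc}\ \Longrightarrow\ u\in W^{2,s}_{loc}\subset W^{1,2s}_{loc}\ \Longrightarrow\ f\in L^{2s/q}_{loc}.
\]
Since $q<2$, we obtain $u\in W^{2,s}_{loc}$ for every $s<\infty$. Then $f$ is H\"older continuous and $u$ is regular.
\end{proof}

\subsection{Isolated singularities. Proof of Theorem \ref{main}}

Here $\nu=\alpha$, and \eqref{H} holds by Theorem B. By \eqref{delta} we have $Y=O(e^{-\delta t})$. The blow-up limits therefore solve $-\Delta U=cU^p$ with $c\geq0$, and they are radial by Theorem A. Hence \eqref{sym} holds. In particular $u=(1+o(1))\bar u$, and it suffices to study $\bar u$.

\nind{\it Step 1: $r^\alpha\bar u$ converges.} The function $v(t,\theta)=r^\alpha u(r\theta)$, $\theta\in S^{N-1}$, is bounded for large $t$ together with its first derivatives. It satisfies
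\begin{equation}\label{v}
v''+\kappa v'+\Delta_\theta v+g(v)=mr^{\alpha+2}|\nabla u|^q=O(e^{-\delta t}),
\end{equation}
where $g(s)=|s|^{p-1}s-\alpha(N-2-\alpha)s$, and $\kappa=2\alpha+2-N$ is positive since $p<\frac{N+2}{N-2}$. If $G$ is a primitive of $g$, then
\[
\frac d{dt}\av{\tfrac12(v')^2-\tfrac12|\nabla_\theta v|^2+G(v)}=-\kappa\av{(v')^2}+O(e^{-\delta t}).
\]
The mean value on the left is bounded, so $\bar v=r^\alpha\bar u$ satisfies $\int^\infty(\bar v')^2dt\leq\int^\infty\av{(v')^2}dt<\infty$. Averaging \eqref{v} and using \eqref{sym}, we get
\[
\bar v''+\kappa\bar v'+g(\bar v)=o(1).
\]
Thus $\bar v''$ is bounded, and consequently $\bar v'\to0$. Now $y=\bar v+\kappa^{-1}\bar v'$ satisfies $y'=-\kappa^{-1}g(y)+o(1)$. By Lemma \ref{ode}, $\bar v$ converges to a nonnegative zero of $g$.

\nind{\it Step 2: the alternatives.} If the limit is positive, then $\alpha<N-2$, which means $p>\frac N{N-2}$, and the limit is $\omega_0$. This is assertion 3. If the limit is $0$, Lemma \ref{small} applies. Case (i) is excluded by assumption. In case (ii) we have $p<\frac N{N-2}$ and assertion 1 holds. There remains case (iii), where $\alpha=N-2$, $p=\frac N{N-2}$ and $S\to\alpha$.

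\nind{\it Step 3: the logarithmic case.} The flux $F=-r^{N-1}\frac{d\bar u}{dr}=S\bar v$ is positive for large $t$, and $X=(F/S)^{p-1}$. Since $\bar v'/\bar v=S-(N-2)$, relations \eqref{S} and \eqref{sym} give
\[
\frac{F'}F=\frac{S'}S+S-(N-2)=-\big(\alpha^{-p}+o(1)\big)F^{p-1}+E,\qquad E=\frac{mY}S\av{|\nabla\hat u_r|^q}=O(e^{-\delta t}).
\]
The function $\tilde F(t)=F(t)\exp\int_t^\infty E$ is equivalent to $F$ and satisfies $(\tilde F^{1-p})'\to(p-1)\alpha^{-p}$. Hence $F^{1-p}\sim(p-1)\alpha^{-p}t$, and
\[
\bar v^{-\frac2{N-2}}=S^{p-1}F^{1-p}\sim\frac{p-1}\alpha\,t=\frac{2t}{(N-2)^2}.
\]
This is assertion 2, and the proof is complete.\qed

\section{The case $q>p$}

\subsection{Gradient estimates. Proof of Theorem \ref{grad}}

As in \cite{Li2} and \cite{BV} we use Bernstein's method. We choose a weight which also controls $u$, so that no iteration is needed. In this proof $C$ depends only on the quantities listed in the statement.

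Let $\{a\leq|x|\leq b\}$ be a compact annulus interior to $G$, with $a\leq\rho-\frac{r_0}8$ and $b\geq\rho+\frac{r_0}8$. For $a<r=|x|<b$ we set
\[
\psi=(1+b)^{\frac p{q-p}}+(r-a)^{-\frac1{q-1}}+(b-r)^{-\frac1{q-1}}.
\]
This is a convex function of $r$. Using $\frac1r\leq\frac1{r-a}\leq\psi^{q-1}$ for the Laplacian, we have
\[
\psi\geq1,\quad \psi(\rho)\leq C\psi,\quad b\psi\leq\psi^{\frac qp},\quad|\nabla\psi|\leq C\psi^q,\quad|\Delta\psi|\leq C\psi^{2q-1}.
\]
Let $z=|\nabla u|$. The maximum $A$ of $z/\psi$ is achieved at an interior point $x_0$. We claim that $A\leq C$, and we may assume $A\geq1$. On the radial segment from $x_0$ to the sphere $|x|=\rho$, convexity gives $z\leq A\psi\leq CA\psi(x_0)$. Therefore, at $x_0$,
\[
u\leq C+CAb\psi\leq CA\psi^{\frac qp},\quad z=A\psi,\quad|\nabla z|\leq CA\psi^q,\quad\Delta z^2\leq A^2\Delta\psi^2\leq CA^2\psi^{2q}.
\]
Near $x_0$ we have $u>0$ and $z>0$, so $u$ is smooth there and
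\[
\tfrac12\Delta z^2=|D^2u|^2+\nabla u\cdot\nabla\Delta u\geq\tfrac1N(mz^q-u^p)^2-mqz^q|\nabla z|-pu^{p-1}z^2.
\]
Since $(mz^q-u^p)^2\geq\frac12m^2z^{2q}-u^{2p}$, we obtain at $x_0$
\[
A^{2q}\psi^{2q}\leq C(A^2+A^{2p}+A^{q+1})\psi^{2q}+CA^{p+1}\psi^{2+q-\frac qp}.
\]
We have $2+q-\frac qp<2q$, and every exponent of $A$ on the right is less than $2q$. This proves the claim, so $|\nabla u|\leq C\psi$. In case 1 take $b=\frac{7r_0}8$ and let $a\to0$. In case 2 take $a=\frac{5r_0}4$ and $b=2|x|$.\qed

\subsection{Removable singularities. Proof of Theorem \ref{remov}}

{\it Step 1: a bound on $u$.} Fix $R<\min\{1,r_0\}$. For $0<a<r\leq R$ we build a barrier from the explicit radial solutions of $\Delta w=|\nabla w|^q$:
\[
g(r)=r^{1-N}\Big((q-1)\int_a^rs^{-(N-1)(q-1)}ds\Big)^{-\frac1{q-1}},\qquad W(r)=1+\int_r^R(1+g(s))ds.
\]
The function $g$ is decreasing and solves $\frac{dg}{dr}+\frac{N-1}rg=-g^q$. Hence $W\leq2(1+g)$ and $\Delta W\leq g^q$.

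Let $A$ be the maximum of $u/W$ for $a\leq|x|\leq R$, the quotient being $0$ on $|x|=a$ if $W(a)=\infty$. It is not achieved on $|x|=a$, because $\frac{dW}{dr}\to-\infty$ as $r\to a$. If it is achieved on $|x|=R$, then $A=\max_{|x|=R}u$. At an interior maximum point we have $|\nabla u|=A(1+g)$ and $\Delta u\leq A\Delta W$, so that
\[
mA^q(1+g)^q=\Delta u+u^p\leq\big(A+(2A)^p\big)(1+g)^q.
\]
Since $q>p\geq1$, in all cases $A\leq C$ with $C$ independent of $a$. When $a\to0$, $g$ decreases to $0$ because $(N-1)(q-1)\geq1$. Therefore $u\leq2C$ in $B_R\setminus\{0\}$.

\nind{\it Step 2: the equation across $0$.} Let $q'=\frac q{q-1}\leq N$, let $0\leq\zeta\in C_c^\infty(B_R)$ and put $\phi_n=\zeta\eta_n$. By \eqref{cut}, $\nabla\phi_n$ is bounded in $L^{q'}$. The test function $\phi_n^{q'}$ and Young's inequality give
\[
\frac m2\int|\nabla u|^q\phi_n^{q'}\leq\int u^p\phi_n^{q'}+C\int|\nabla\phi_n|^{q'}\leq C.
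\]
Thus $\nabla u\in L^q_{loc}(B_R)$, and $\int(u+|\nabla u|)|\nabla\eta_n|\to0$ by \eqref{cut}. It follows that $u\in W^{1,q}_{loc}(B_R)$ and, using the test functions $\phi_n$, that \eqref{E} holds in $\mathcal D'(B_R)$. Finally the test function $u\phi_n$ yields
\[
\int|\nabla u|^2\phi_n\leq\int u^{p+1}\phi_n+\int u|\nabla u||\nabla\phi_n|\leq C,
\]
so $u\in H^1_{loc}(B_R)$.\qed

\subsection{Isolated singularities. Proof of Theorem \ref{ricc}}

Now $q<2$ and $N-2<\beta<\alpha$, so $\nu=\beta$. Estimate \eqref{H} follows from Theorem \ref{grad} by integration along rays, and Section 3.1 applies. Since $X\to0$, the blow-up limits solve $\Delta U=c|\nabla U|^q$ with $c\geq0$.

\nind{\it Step 1: the blow-up limits are radial.} Let $Q$ be a rotation and $\Lambda=\limsup_{x\to0}u(Qx)/u(x)$. The two-sided bounds on $\hat u_r$ give $\Lambda<\infty$, and $\Lambda\geq1$ since $u\circ Q$ and $u$ have the same spherical averages. Choose $x_n\to0$ realizing this upper limit, and a blow-up limit $U$ along a subsequence of $r_n=|x_n|$. The function $w=\Lambda U-U\circ Q$ is nonnegative and vanishes at a point of $S^{N-1}$. Since $\Lambda\leq\Lambda^q$, we have locally
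\[
\Delta w\leq c|\nabla(\Lambda U)|^q-c|\nabla(U\circ Q)|^q\leq C|\nabla w|.
\]
The strong maximum principle gives $w\equiv0$, and taking averages we find $\Lambda=1$. Hence every blow-up limit satisfies $U\circ Q\leq U$ for every rotation $Q$, and is radial. Thus \eqref{sym} holds.

\nind{\it Step 2: convergence.} The function $Z=-r^{\beta+1}\frac{d\bar u}{dr}=r^\beta\bar u\,S$ is bounded. By \eqref{S} and \eqref{sym},
\[
Z'=r^\beta\bar u\,\big(S'+S(S-\beta)\big)=m|Z|^q-(\beta+2-N)Z+o(1).
\]
By Lemma \ref{ode}, $Z$ tends to $\big(\frac{\beta+2-N}m\big)^{\frac1{q-1}}=\beta\xi_m$ or to $0$. Integrating in $r$, we see that $r^\beta\bar u$ tends to $\xi_m$ or to $0$. In the first case $|x|^\beta u\to\xi_m$ by \eqref{sym}. In the second case we conclude by Lemma \ref{small}, where (iii) cannot occur since $\nu>N-2$.\qed

\section{Estimates on supersolutions. Proof of Theorem \ref{super}}

The use of a contact point and of the monotonicity of $\mu$ comes from \cite{AGQ} and \cite{BV}. We apply it to a negative power of $u$ instead of $u$ itself, which removes the iterations.

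\nind{\it Step 1: the minimum on an annulus.} Set $\tau=\frac1\gamma$ in case 1 and $\tau=\frac1\alpha$ in case 2. In both cases $1+\tau<p$. Suppose that the annulus $\Gamma=\{\frac R2\leq|x|\leq\frac{3R}2\}$ lies in the domain, and put
\[
\mu_*=\min_\Gamma u,\qquad\phi(x)=1-4\Big(\frac{|x|}R-1\Big)^2.
\]
The function $u^{-\tau}+\mu_*^{-\tau}\phi$ is at most $\mu_*^{-\tau}$ on $\partial\Gamma$, and it takes the value $\mu(R)^{-\tau}+\mu_*^{-\tau}$ on the sphere $|x|=R$. Hence it achieves its maximum at an interior point $x_0$, and $\mu_*\leq u(x_0)\leq\mu(R)$. Since $\Delta(u^{-\tau})\geq-\tau u^{-\tau-1}\Delta u$, we have at $x_0$
\[
|\nabla u|\leq Cu^{1+\tau}\mu_*^{-\tau}R^{-1},\qquad-\Delta u\leq Cu^{1+\tau}\mu_*^{-\tau}R^{-2}.
\]
We insert this in $u^p\leq-\Delta u+m|\nabla u|^q$, divide by $u^p$ and use $u(x_0)\geq\mu_*$ in the first term:
\[
1\leq C\mu_*^{1-p}R^{-2}+C\,u(x_0)^{(1+\tau)q-p}\,(\mu_*^\tau R)^{-q}.
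\]
In case 1 the exponent $(1+\tau)q-p$ is zero. In case 2 it is positive and $u(x_0)\leq\sup\mu<\infty$. In both cases
\begin{equation}\label{ann}
\mu_*\leq C\big(R^{-\alpha}+R^{-\frac1\tau}\big).
\end{equation}

\nind{\it Step 2: the minimum on a sphere.} A positive supersolution has no local minimum, so $\mu(r)\geq\min\{\mu(r_1),\mu(r_2)\}$ whenever $r_1<r<r_2$. Hence $\mu$ is monotone near $0$ (resp. near $\infty$). For small (resp. large) $r$ we then have $\mu(r)=\mu_*$ for one of the choices $R=2r$ and $R=\frac{2r}3$, and \eqref{ann} is the required estimate. The remaining values of $r$ lie in a compact subset of $(0,\infty)$ on which $\mu$ is continuous, and they are covered by increasing $C$.\qed

\begin{thebibliography}{99}

\bibitem{AGQ} S. Alarc\'on, J. Garc\'ia-Meli\'an, A. Quaas. Nonexistence of positive supersolutions to some nonlinear elliptic problems. {\it J. Math. Pures Appl.} {\bf 99} (2013), 618--634.

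\bibitem{Av} P. Aviles. Local behavior of solutions of some elliptic equations. {\it Comm. Math. Phys.} {\bf 108} (1987), 177--192.

\bibitem{ABR} S. Axler, P. Bourdon, W. Ramey. {\it Harmonic Function Theory}, 2nd ed. Springer (2001).

\bibitem{BN} H. Berestycki, L. Nirenberg. On the method of moving planes and the sliding method. {\it Bol. Soc. Brasil. Mat.} {\bf 22} (1991), 1--37.

\bibitem{BG} M.-F. Bidaut-V\'eron, H. Giacomini. A new dynamical approach of Emden-Fowler equations and systems. {\it Adv. Differential Equations} {\bf 15} (2010), 1033--1082.

\bibitem{BV} M.-F. Bidaut-V\'eron, L. V\'eron. Local behaviour of the solutions of the Chipot-Weissler equation. arXiv:2303.08074 (2023).

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck. Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth. {\it Comm. Pure Appl. Math.} {\bf 42} (1989), 271--297.

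\bibitem{CW} M. Chipot, F. B. Weissler. Some blowup results for a nonlinear parabolic equation with a gradient term. {\it SIAM J. Math. Anal.} {\bf 20} (1989), 886--907.

\bibitem{GS} B. Gidas, J. Spruck. Global and local behavior of positive solutions of nonlinear elliptic equations. {\it Comm. Pure Appl. Math.} {\bf 34} (1981), 525--598.

\bibitem{GT} D. Gilbarg, N. S. Trudinger. {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer (1983).

\bibitem{JLX} Q. Jin, Y. Y. Li, H. Xu. Symmetry and asymmetry: the method of moving spheres. arXiv:math/0703808 (2007).

\bibitem{LZ} Y. Y. Li, L. Zhang. Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations. {\it J. Anal. Math.} {\bf 90} (2003), 27--87.

\bibitem{Li1} P.-L. Lions. Isolated singularities in semilinear problems. {\it J. Differential Equations} {\bf 38} (1980), 441--450.

\bibitem{Li2} P.-L. Lions. Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre. {\it J. Anal. Math.} {\bf 45} (1985), 234--254.

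\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet. Singularity and decay estimates in superlinear problems via Liouville-type theorems, I. {\it Duke Math. J.} {\bf 139} (2007), 555--579.

\bibitem{SZ} J. Serrin, H. Zou. Existence and non-existence results for ground states of quasilinear elliptic equations. {\it Arch. Rational Mech. Anal.} {\bf 121} (1992), 101--130.

\bibitem{Te} S. Terracini. On positive entire solutions to a class of equations with a singular coefficient and critical exponent. {\it Adv. Differential Equations} {\bf 1} (1996), 241--264.

\bibitem{XY1} M. Xu, H. Yang. On the structure of isolated singularities for semilinear elliptic equations. arXiv:2608.08573 (2026).

\bibitem{XY2} M. Xu, H. Yang. Isolated singularities of weak solutions to the Serrin-critical $p$-Laplace equation. arXiv:2610.23045 (2026).

\end{thebibliography}

\end{document}
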